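\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathbb V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\sL}{\mathsf L}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Aut}{Aut}

\title{Universal Jacobians with cohomology of Tate type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the universal Jacobian over $\M_{g,n}$, for $g\geq 1$, has rational cohomology of Tate type if and only if $2g+n\leq 11$. We also show that the total class number of the curves of genus $g$ over $\F_q$ is a polynomial in $q$ for $g\leq 5$, and is not a polynomial for $g=6,7,8$ or for any sufficiently large $g$. The negative results use a product formula for the weight eleven Euler characteristics of all universal Jacobians.
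\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The class number $h(C)$ of a smooth projective curve $C$ over $\F_q$ is the number of rational points of its Jacobian. Summing over the $n$-pointed curves of genus $g$ gives the \emph{total class number}
\[
h_{g,n}(q):=\sum_{[C,p_1,\dots,p_n]\in\M_{g,n}(\F_q)}\frac{h(C)}{\#\Aut(C,p_1,\dots,p_n)}.
\]
We always assume $g\geq1$ and $2g+n\geq3$, and we omit $n$ when it is zero. The first examples are polynomials: one has $h_{1,1}(q)=q^2+q$ and $h_2(q)=q^5+q^4+q^3$, as can be read off from \cite{Ber}. This behavior stops in genus six.

\begin{thm}\label{thm:class}
The function $h_g$ is a polynomial for $2\leq g\leq5$. It is not a polynomial for $g=6,7,8$, nor for any sufficiently large $g$.
\end{thm}

\subsection{Cohomology of the universal Jacobian}
Fix an integer $d$, and let $\J_{g,n}\to\M_{g,n}$ be the relative Picard scheme of degree $d$ of the universal curve. This is a smooth Deligne--Mumford stack with $\#\J_{g,n}(\F_q)=h_{g,n}(q)$. Nothing below depends on $d$.

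Cohomology is taken with rational coefficients, and carries its mixed Hodge structure and its $\ell$-adic Galois actions. We call it \emph{of Tate type} if, in each of these realizations, every irreducible subquotient is a tensor power of $\sL:=H^2(\mathbb P^1)$. Our main result settles, for all $g$ and $n$, whether the universal Jacobian has this property.

\begin{thm}\label{thm:tate}
The cohomology of $\J_{g,n}$ is of Tate type if and only if $2g+n\leq11$.
\end{thm}

For the base $\M_{g,n}$, the corresponding range is $3g+2n\leq24$, by work of Canning, Larson, Payne and Willwacher \cite{CLPW}. They also showed that $\M_g$ has polynomial point count exactly for $g\leq8$, and Payne and Willwacher have since treated all $n$ \cite{PW26}. The classification for $\M_{g,n}$ determines neither direction of Theorem~\ref{thm:tate}. For instance, $\M_6$ is of Tate type while $\J_6$ is not, and $\J_5$ is of Tate type although it is dominated by $\M_{5,5}$, which is not.

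\subsection{Point counts with marked points}
The same boundary appears in the point counts.

\begin{thm}\label{thm:marked}
The function $h_{g,n}$ is a polynomial when $2g+n\leq11$, and is not a polynomial when $2g+n=12$. For each $g$, it is a polynomial for only finitely many $n$.
\end{thm}

\begin{conj}\label{conj}
The function $h_{g,n}$ is a polynomial only if $2g+n\leq 11$.
\end{conj}

We do not prove this conjecture. In particular, Theorem~\ref{thm:class} leaves finitely many genera $g\geq9$ undecided. The non-Tate classes given by Theorem~\ref{thm:tate} could, in principle, cancel in the trace formula.

\subsection{The weight eleven Euler characteristic}
Write $\chi_k(X):=\sum_i(-1)^i\dim\gr^W_kH^i_c(X)$. Let $\mu$ be the M\"obius function, and put
\[
N_\ell(w):=\frac1\ell\sum_{e\mid\ell}\mu(e)\,w^{\ell/e},
\qquad
f_\ell(u,x):=\mu(\ell)\,\ell\,x\,u^{\ell-1}+\sum_{e\mid\ell}\mu(e)\,e\,u^{\ell-\ell/e}.
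\]
For $\ell\geq2$, the polynomial $f_\ell-1$ is divisible by $u^{\lceil\ell/2\rceil}$. We may therefore define
\begin{equation}\label{eq:G}
G(u,x,w):=\frac{1-u}{1-wu}\,(1+x)^{1-w}\prod_{\ell\geq2}f_\ell(u,x)^{-N_\ell(w)}\ \in\ \Q[w][[u,x]].
\end{equation}

\begin{thm}\label{thm:formula}
For all $g$ and $n$, we have $\chi_{11}(\J_{g,n})=-2\,n!\,[u^{g-1}x^nw^{10}]\,G$.
\end{thm}

\begin{cor}\label{cor:small}
If $2g+n=12$, then $\chi_{11}(\J_{g,n})=-2$. Moreover, $\chi_{11}(\J_7)=-2$ and $\chi_{11}(\J_8)=2$.
\end{cor}

\begin{thm}\label{thm:asymp}
As $g\to\infty$,
\[
\chi_{11}(\J_g)\sim-\frac{2^{g}(\log g)^9}{2^{11}\cdot 9!\cdot g}.
\]
For each fixed $g$, we have $\chi_{11}(\J_{g,n})\neq0$ for all sufficiently large $n$.
\end{thm}

\begin{rem}
The Euler characteristic $\chi_{11}(\M_g)$ grows factorially \cite[Theorem~1.9]{CLPW}, and $H^*_c(\M_g)$ is a summand of $H^*_c(\J_g)$. Theorem~\ref{thm:asymp} thus shows that almost all of the weight eleven cohomology of $\J_g$ cancels in the Euler characteristic.
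\end{rem}

\begin{rem}
The closest earlier work on $\J_{g,n}$ is that of Kannan \cite{Kan}, who derives its weight zero and topological Euler characteristics from those of the spaces $\M_{g,N}$. Theorem~\ref{thm:formula} is a weight eleven counterpart, with the generating function of Payne and Willwacher \cite{PW24} as input. Our proof of Tate type uses the bounds on symmetric group representations in \cite[Section~3]{CLPW}, and extends the argument with loops given there to symmetries among the legs.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} expresses $\J_{g,n}$ in terms of quotients of moduli spaces of pointed curves, and reduces Theorems~\ref{thm:class}--\ref{thm:marked} to Proposition~\ref{prop:young}, Corollary~\ref{cor:small} and Theorem~\ref{thm:asymp}. The proposition is proved in Section~\ref{sec:tate}. We prove Theorem~\ref{thm:formula} and its corollary in Section~\ref{sec:euler}, and Theorem~\ref{thm:asymp} in Section~\ref{sec:analysis}.

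\section{Preliminaries on Jacobians and symmetric powers}\label{sec:prelim}

By Poincar\'e duality, Tate type for a smooth stack may be tested on compactly supported cohomology. We use two standard consequences of the trace formula \cite[Propositions~2.2 and~2.3]{CLPW}. A smooth Deligne--Mumford stack with a normal crossings compactification over $\Z$ and cohomology of Tate type has polynomial point count. A smooth Deligne--Mumford stack with such a compactification over some $\Z[1/s]$ and polynomial point count has $\chi_k=0$ for all odd $k$. The second statement applies to $\J_{g,n}$, by spreading out a compactification over $\Q$.

\subsection{Symmetric powers of the universal curve}
Let $\pi\colon\C\to\M_{g,n}$ be the universal curve, and set $\V:=R^1\pi_*\Q$. The $k$th cohomology sheaf of $\J_{g,n}\to\M_{g,n}$ is $\Lambda^k\V$. By Deligne's theorem \cite{Del}, the Leray spectral sequence
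\begin{equation}\label{eq:leray}
H^i_c(\M_{g,n},\Lambda^k\V)\Longrightarrow H^{i+k}_c(\J_{g,n})
\end{equation}
degenerates, as it does for any smooth projective morphism. The polarization gives isomorphisms
\begin{equation}\label{eq:HL}
\Lambda^{2g-k}\V\cong\Lambda^k\V\otimes\sL^{g-k},\qquad 0\leq k\leq g.
\end{equation}

Let $\pi_k\colon\C^{(k)}\to\M_{g,n}$ be the $k$th relative symmetric power. It is smooth and projective, and $\Lambda^k\V$ is a summand of $R^k\pi_{k*}\Q$. Macdonald's formula \cite{Mac} gives the identity of virtual local systems
\begin{equation}\label{eq:mac}
\sum_{k\geq0}t^k\sum_i(-1)^i[R^i\pi_{k*}\Q]
=\frac{\sum_{k=0}^{2g}(-t)^k[\Lambda^k\V]}{(1-t)(1-\sL t)}.
\end{equation}

We stratify $\C^{(k)}$ as follows. Given an effective divisor, record its multiplicities $c_1,\dots,c_n\geq0$ at the marked points and, for each $i\geq1$, the number $m_i$ of unmarked points at which it has multiplicity $i$. These data satisfy $\sum c_j+\sum i\,m_i=k$. With $m:=\sum m_i$, the corresponding stratum is, up to a universal homeomorphism,
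\begin{equation}\label{eq:strata}
\Big[\M_{g,n+m}\Big/\prod_i\bS_{m_i}\Big].
\end{equation}

For a partition of $\{1,\dots,N\}$ into $c$ nonempty blocks, we call the group of permutations preserving each block a \emph{Young subgroup with $c$ blocks}.

\begin{prop}\label{prop:young}
Let $Y\subset\bS_N$ be a Young subgroup with $c$ blocks. If
\[
2g+N\leq16\qquad\text{and}\qquad 3g+N+c\leq24,
\]
then $H^*_c(\M_{g,N})^Y$ is of Tate type.
\end{prop}

\subsection{Adding a marked point}
The next argument is due to Petersen, who gave it for $\M_{g,n}$; see \cite[Proposition~3.1]{CLPW}.

\begin{lem}\label{lem:add}
If $H^*_c(\J_{g,n})$ is not of Tate type, then neither is $H^*_c(\J_{g,n+1})$.
\end{lem}

\begin{proof}
Choose $k$ maximal with $H^k_c(\J_{g,n})$ not of Tate type. Let $\mathcal D\to\J_{g,n}$ be the pullback of $\C$. Its Leray spectral sequence degenerates, so $H^k_c(\J_{g,n})\otimes\sL$ is a subquotient of $H^{k+2}_c(\mathcal D)$. The stack $\J_{g,n+1}$ is the complement of $n$ disjoint sections in $\mathcal D$, which gives an exact sequence
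\[
H^{k+2}_c(\J_{g,n+1})\to H^{k+2}_c(\mathcal D)\to H^{k+2}_c(\J_{g,n})^{\oplus n}.
\]
The last term is of Tate type and the middle term is not. Hence the first is not.
\end{proof}

\subsection{Proof that Theorems \ref{thm:class}--\ref{thm:marked} follow from Proposition~\ref{prop:young}, Corollary~\ref{cor:small}, and Theorem~\ref{thm:asymp}}

Suppose $2g+n\leq11$, so that $g\leq5$. Consider a stratum \eqref{eq:strata} of $\C^{(k)}$ with $k\leq g$, and let $a$ be the number of indices $i$ with $m_i>0$. At least $a-1$ of these indices exceed $1$, so
\[
k\geq\sum_i i\,m_i\geq m+a-1.
\]
The stratum is the quotient of $\M_{g,N}$, with $N=n+m$, by a Young subgroup with $c=n+a$ blocks. We have
\[
2g+N\leq(2g+n)+g\leq16,\qquad
3g+N+c=3g+2n+m+a\leq 4g+2n+1\leq23.
\]
By Proposition~\ref{prop:young}, every such stratum is of Tate type. Hence so is $H^*_c(\C^{(k)})$, and so is its subquotient $H^*_c(\M_{g,n},\Lambda^k\V)$, for $k\leq g$. By \eqref{eq:HL} and \eqref{eq:leray}, the cohomology of $\J_{g,n}$ is of Tate type.

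The stacks \eqref{eq:strata} have normal crossings compactifications over $\Z$, so $\#\C^{(k)}(\F_q)$ is a polynomial for $k\leq g$. The functional equation of the zeta function expresses $h(C)$ as a fixed $\Z[q]$-linear combination of the numbers $\#C^{(k)}(\F_q)$ with $0\leq k\leq g$. Therefore $h_{g,n}$ is a polynomial.

Now fix $g$, and let $n$ be minimal with $2g+n\geq12$. If $g\leq8$, then $H^*_c(\J_{g,n})$ has a nonzero part of weight eleven by Corollary~\ref{cor:small}. If $g\geq9$, then $n=0$, and $H^*_c(\M_g)$ has a nonzero part of weight eleven or thirteen by \cite[Corollary~1.8 and Theorem~1.9]{CLPW}. By \eqref{eq:leray}, so does $H^*_c(\J_g)$. Lemma~\ref{lem:add} now completes the proof of Theorem~\ref{thm:tate}.

In each case where Theorem~\ref{thm:class} or~\ref{thm:marked} asserts non-polynomiality, $\chi_{11}(\J_{g,n})$ is nonzero by Corollary~\ref{cor:small} or Theorem~\ref{thm:asymp}. \qed

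\section{Tate type for partially symmetrized markings}\label{sec:tate}

We need the following input, which is the combination of Lemma~3.6, Lemma~3.7 and Table~1 of \cite{CLPW}.

\begin{thm}[\cite{CLPW}]\label{thm:input}
Suppose $2h+m\leq16$, and let $\lambda$ be a partition of $m$ with $r$ rows. If the $\lambda$-isotypic part of $H^*(\Mb_{h,m})$ is not of Tate type, then $3h+m+r\geq25$.
\end{thm}

By Young's rule, an irreducible representation with a nonzero vector fixed by a Young subgroup with $b$ blocks has at most $b$ rows. This gives the following.

\begin{cor}\label{cor:input}
Let $Y'\subset\bS_m$ be a Young subgroup with $b$ blocks. If $2h+m\leq16$ and $3h+m+b\leq24$, then $H^*(\Mb_{h,m})^{Y'}$ is of Tate type.
\end{cor}

Let $\Gamma$ be a stable graph of genus $g$ with $N$ legs, and let $Y\subset\bS_N$ be a Young subgroup with $c$ blocks. For a vertex $v$ of genus $g_v$ and valence $n_v$, let $Y_v\subset\bS_{n_v}$ be generated by the flips of the loops at $v$ and the transpositions of legs at $v$ that lie in the same block. This is a Young subgroup. Let $b_v$ be its number of blocks.

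\begin{lem}\label{lem:graph}
Every vertex satisfies $2g_v+n_v\leq2g+N$ and $3g_v+n_v+b_v\leq3g+N+c$.
\end{lem}

\begin{proof}
The first inequality holds because the positive numbers $2g_v-2+n_v$ sum to $2g-2+N$.

For the second, suppose $v$ has $l$ loops, $e$ other edges, and $N_v$ legs lying in $c_v$ blocks. Then $n_v=2l+e+N_v$ and $b_v=l+e+c_v$, so
\[
3g_v+n_v+b_v=3(g_v+l)+2e+N_v+c_v.
\]
Consider the connected components of the subgraph spanned by the other vertices. Say the $i$th component has genus $\gamma_i$, carries $N_i$ legs, and is joined to $v$ by $e_i$ edges. Stability gives $2\gamma_i+e_i+N_i\geq3$, and we have $g=g_v+l+\sum_i(\gamma_i+e_i-1)$. Hence
\[
(3g+N+c)-(3g_v+n_v+b_v)=(c-c_v)+\sum_i(3\gamma_i+e_i+N_i-3)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:young}]
The weight spectral sequence converging to $H^*_c(\M_{g,N})$ is $\bS_N$-equivariant, and its first page is
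\[
E_1=\bigoplus_\Gamma\Big(\bigotimes_{v}H^*(\Mb_{g_v,n_v})\otimes\det E(\Gamma)\Big)^{\Aut(\Gamma)}.
\]
Take a $Y$-invariant element, and consider its component at $\Gamma$. A loop flip lies in $\Aut(\Gamma)$. A transposition of two legs at the same vertex and in the same block lies in $Y$ and preserves the summand of $\Gamma$. Both act trivially on the edge set $E(\Gamma)$. The component is therefore fixed by every $Y_v$, and
\[
E_1^Y\subset\bigoplus_\Gamma\Big(\bigotimes_v H^*(\Mb_{g_v,n_v})^{Y_v}\Big)\otimes\det E(\Gamma).
\]
Each tensor factor is of Tate type by Lemma~\ref{lem:graph} and Corollary~\ref{cor:input}. Taking invariants is exact, so $H^*_c(\M_{g,N})^Y$ is of Tate type.
\end{proof}

\section{Computing the weight eleven Euler characteristic of \texorpdfstring{$\J_{g,n}$}{Jgn}}\label{sec:euler}

\subsection{Recollection of the formula for \texorpdfstring{$\M_{g,N}$}{MgN}}
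Let $F_g\in\Q[[p_1,p_2,\dots]]$ be the sum, over all $N$ with $2g+N\geq3$, of the Frobenius characteristics of the virtual $\bS_N$-representations $\sum_i(-1)^i\gr^W_{11}H^i_c(\M_{g,N})$. Here the $p_j$ are the power sums. Put
\[
E_\ell:=\frac1\ell\sum_{j\mid\ell}\mu(\ell/j)u^{-j},\qquad
P_\ell:=\frac1\ell\sum_{j\mid\ell}\mu(\ell/j)p_j,\qquad
\lambda_\ell:=\ell u^\ell(1-u^\ell),
\]
and $W_\ell:=N_\ell(1)-N_\ell(w)$. Thus $W_1=1-w$, and $W_\ell=-N_\ell(w)$ for $\ell\geq2$. With $B_r$ the Bernoulli numbers, set $B(z):=\sum_{r\geq2}\frac{B_r}{r(r-1)}z^{1-r}$ and
\[
S(X,E):=-X+\big(X-E-\tfrac12\big)\log(1-X/E)+B(X-E)-B(-E).
\]
We expand this in powers of $1/E$. The constant terms cancel, so
\begin{equation}\label{eq:S}
S(X,E)\in E^{-1}\,\Q[X][[E^{-1}]].
\end{equation}
Finally, let $U_\ell(X):=(\lambda_\ell E_\ell)^X\exp S(X,E_\ell)$, and let $T$ be the operator that sums the coefficients of $w^0,\dots,w^{10}$. The formula of Payne and Willwacher \cite[Theorem~7.1]{PW24} states that
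\begin{equation}\label{eq:PW}
\sum_gu^gF_g(up_1,u^2p_2,\dots)=-2u\,T\bigg(\prod_{\ell\geq1}\frac{U_\ell(W_\ell-P_\ell)}{U_\ell(-P_\ell)}-1\bigg).
\end{equation}

Directly from the definition of $S$, we have
\[
S(W-P,E)-S(-P,E)=W\log(1+P/E)+S(W,E+P).
\]
Hence the $\ell$th factor in \eqref{eq:PW} involves $E_\ell$ and $P_\ell$ only through their sum. Renaming $u^jp_j$ as $p_j$, we obtain
\begin{equation}\label{eq:PW2}
\sum_gu^gF_g=-2u\,T\bigg(\prod_{\ell\geq1}(\lambda_\ell E'_\ell)^{W_\ell}\exp S(W_\ell,E'_\ell)-1\bigg),
\qquad
E'_\ell:=\frac1\ell\sum_{j\mid\ell}\mu(\ell/j)\frac{1+p_j}{u^j}.
\end{equation}

\subsection{Passing to the Jacobian}
Set $Z_{g,n}(t):=\sum_k\chi_{11}(\C^{(k)})\,t^k$.

\begin{lem}\label{lem:t1}
The series $(1-t)Z_{g,n}(t)$ is a polynomial, and its value at $t=1$ is $\chi_{11}(\J_{g,n})$.
\end{lem}

\begin{proof}
The spaces $\Mb_{h,m}$ have no odd cohomology in degrees below eleven \cite{AC,BFP}. By the weight spectral sequence, $\gr_9^WH^*_c(\M_{g,N})=0$ for all $N$, and so $\chi_9(\C^{(k)})=0$ by \eqref{eq:strata}. Multiply \eqref{eq:mac} by $(1-t)(1-\sL t)$ and take weight eleven Euler characteristics over $\M_{g,n}$. The terms involving $\sL$ contribute only $\chi_9(\C^{(k)})$, so
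\[
(1-t)Z_{g,n}(t)=\sum_{k=0}^{2g}(-t)^k\chi_{11}(\M_{g,n},\Lambda^k\V).
\]
Now apply \eqref{eq:leray}.
\end{proof}

\begin{lem}\label{lem:subst}
The series $Z_{g,n}(t)$ is the coefficient of $x^n/n!$ in $F_g$ after the substitution
\begin{equation}\label{eq:subst}
1+p_1=\frac{1+x}{1-t},\qquad 1+p_j=\frac1{1-t^j}\quad(j\geq2).
\end{equation}
\end{lem}

\begin{proof}
Restriction from $\bS_{n+m}$ to $\bS_m$ acts on Frobenius characteristics by $\partial^n/\partial p_1^n$. If the Frobenius characteristic of an $\bS_m$-representation is written in variables $y_1,y_2,\dots$, then the coefficient of $\prod y_i^{m_i}$ is the dimension of the $\prod\bS_{m_i}$-invariants. We set $y_i=t^i$, so that $p_j=t^j/(1-t^j)$, and sum over the strata \eqref{eq:strata}. The multiplicities at the marked points contribute $(1-t)^{-n}$, and we find
\[
Z_{g,n}(t)=\frac1{(1-t)^n}\,\frac{\partial^nF_g}{\partial p_1^n}\bigg|_{p_j=t^j/(1-t^j)}.
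\]
The lemma is Taylor's formula for the increment $x/(1-t)$ in $p_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Make the substitution \eqref{eq:subst} in \eqref{eq:PW2}. Write $a_1=1+x$ and $a_j=1$ for $j\geq2$, and define
\[
\tilde f_\ell:=\sum_{j\mid\ell}\mu(\ell/j)\,a_j\,u^{\ell-j}\,\frac{1-t^\ell}{1-t^j}\ \in\ \Z[t,u,x].
\]
Then $\tilde f_1=1+x$. For $\ell\geq2$, we have $\tilde f_\ell\equiv1\bmod u^{\lceil\ell/2\rceil}$ and $\tilde f_\ell|_{t=1}=f_\ell$. Moreover,
\[
\lambda_\ell E'_\ell=\frac{1-u^\ell}{1-t^\ell}\,\tilde f_\ell,
\qquad
\frac1{E'_\ell}=\frac{\ell u^\ell(1-t^\ell)}{\tilde f_\ell}.
\]
The cyclotomic identity $\prod_\ell(1-y^\ell)^{N_\ell(w)}=1-wy$ gives $\prod_\ell(1-y^\ell)^{W_\ell}=(1-y)/(1-wy)$. Applying it with $y=u$ and with $y=t$, we see that $(1-t)$ times the product in \eqref{eq:PW2} equals
\begin{equation}\label{eq:polyt}
(1-wt)\,\frac{1-u}{1-wu}\prod_{\ell\geq1}\tilde f_\ell^{\,W_\ell}\exp S(W_\ell,E'_\ell).
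\end{equation}
By \eqref{eq:S}, each factor lies in $\Q[t,w][[u,x]]$, and the product converges in this ring. We may therefore set $t=1$. Each $1/E'_\ell$ vanishes there, and hence so does each $S(W_\ell,E'_\ell)$. Thus \eqref{eq:polyt} specializes to $(1-w)G$. The term $-1$ in \eqref{eq:PW2} is killed by the factor $1-t$. Since $T((1-w)G)=[w^{10}]G$, the theorem follows from Lemmas~\ref{lem:t1} and~\ref{lem:subst}.
\end{proof}

\subsection{The first nonzero values}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Define the \emph{defect} of a monomial $u^ax^nw^b$ to be $2a+n-b$. It is additive, and $u^{g-1}x^nw^{10}$ has defect $2g+n-12$. We have
\begin{equation}\label{eq:logG}
\log G=\log(1-u)-\log(1-wu)+(1-w)\log(1+x)-\sum_{\ell\geq2}N_\ell(w)\log f_\ell.
\end{equation}
The polynomial $N_\ell$ has leading term $w^\ell/\ell$, and $\log f_\ell$ has order at least $\ell/2$ in $u$. Hence all monomials of $\log G$ have nonnegative defect. Those of defect zero are $-xw$ and, for each even $\ell=2j$, the term $(w^{2j}/2j)\cdot2u^j$. The defect zero part of $G$ is therefore
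\[
\frac{e^{-xw}}{1-uw^2}.
\]
When $2g+n=12$, the integer $n$ is even, and Theorem~\ref{thm:formula} gives $\chi_{11}(\J_{g,n})=-2$.

For the other two values, set $x=0$ and discard all monomials of defect at least $5$ or of $w$-degree at least $11$. For $\ell>10$, the term $w^\ell$ of $N_\ell$ is discarded, and the other terms have degree at most $\ell/2$ and give defect at least $\ell/2>5$. The following table lists all remaining terms of \eqref{eq:logG} with positive defect. Its first row comes from $\log(1-u)-\log(1-wu)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\ell&f_\ell(u,0)&\text{terms of defect $1$ to $4$}\\ \hline
&&-u-\frac12u^2+uw+\frac12u^2w^2+\frac13u^3w^3+\frac14u^4w^4\\
2&1-2u&u^2w^2+\frac43u^3w^2-uw-u^2w\\
3&1-3u^2&u^2w^3-u^2w\\
4&1-2u^2&\frac12u^4w^4-\frac12u^2w^2\\
5&1-5u^4&u^4w^5\\
6&1-2u^3-3u^4+6u^5&\frac12u^4w^6-u^5w^6-\frac13u^3w^3-\frac13u^3w^2\\
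7&1-7u^6&0\\
8&1-2u^4&-\frac14u^4w^4\\
9&1-3u^6&\frac13u^6w^9\\
10&1-2u^5-5u^8+10u^9&0
\end{array}
\]
Write $s=u^2w^3$. The entries of the last column add up to
\[
\big(s+\tfrac12s^2+\tfrac13s^3\big)-\big(u+\tfrac12u^2\big)+\big(u^2w^2+\tfrac12u^4w^4\big)+A_3+A_4,
\]
where $A_3=u^4w^5-2u^2w$ and $A_4=u^3w^2-u^5w^6$ have defects $3$ and $4$. Exponentiating gives
\[
G\equiv\frac1{1-uw^2}\cdot\frac{(1-u)(1+A_3+A_4)}{(1-s)(1-u^2w^2)}.
\]
Because of the first factor, the coefficient of $u^{g-1}w^{10}$ is the sum of the coefficients of the monomials in the second factor with defect $2g-12$ and $w$-degree at most $10$. In defect $2$, these monomials are
\[
s^2+u^2w^2-u,
\]
with sum of coefficients $1$. In defect $4$, they are
\[
s^2(u^2w^2-u)+(u^4w^4-u^3w^2)+sA_3+A_4,
\]
with sum of coefficients $-1$. Hence $\chi_{11}(\J_7)=-2$ and $\chi_{11}(\J_8)=2$.
\end{proof}

\section{Analysis of the generating function}\label{sec:analysis}

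We prove the two parts of Theorem~\ref{thm:asymp} by singularity analysis. For integers $e\geq0$ and $j\geq1$, we have
\begin{equation}\label{eq:FS}
[z^m]\,(1-z)^e\Big(\log\frac1{1-z}\Big)^j\sim(-1)^e\,e!\,j\,\frac{(\log m)^{j-1}}{m^{e+1}}
\qquad\text{as }m\to\infty.
\end{equation}
If the series is multiplied by a function $A$ holomorphic in a disc of radius greater than $1$, then the right side is multiplied by $A(1)+o(1)$. See \cite[Sections~VI.2--VI.3]{FS}.

\subsection{Large genus}
Set $x=0$ and $\rho=0.51$.

\begin{lem}\label{lem:disc}
For $\ell\geq3$ and $|u|\leq\rho$, we have $|f_\ell(u,0)-1|\leq\min\{0.8,\ \ell^2\rho^{\ell/2}\}$.
\end{lem}

\begin{proof}
We bound the sum of $e\rho^{\ell-\ell/e}$ over the squarefree divisors $e>1$ of $\ell$. It is clearly at most $\ell^2\rho^{\ell/2}$. For $\ell=3,4,5,6$, it is less than $0.79$, $0.53$, $0.34$ and $0.68$, respectively. For $\ell\geq7$, the exponent $\ell-\ell/e$ is at least $4$ when $e=2$, and at least $\max\{6,e-1\}$ when $e\geq3$. The sum is then at most
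\[
2\rho^4+(3+5+6)\rho^6+\sum_{e\geq7}e\rho^{e-1}<0.7.\qedhere
\]
\end{proof}

Separating the factor $\ell=2$ in \eqref{eq:G}, we write
\[
G(u,0,w)=(1-2u)^{(w-w^2)/2}\,H(u,w).
\]
The coefficients of $N_\ell$ have absolute value at most $1$, and its constant term is zero. By Lemma~\ref{lem:disc}, the coefficient of each power of $w$ in $\log H$ is holomorphic for $|u|<\rho$. The same is then true of $H$, and $H(u,0)=1-u$. Hence
\[
[w^{10}]\,G(u,0,w)=\sum_{j=0}^{10}D_j(u)\Big(\log\frac1{1-2u}\Big)^j,
\qquad D_{10}(u)=\frac{1-u}{2^{10}\cdot10!},
\]
with every $D_j$ holomorphic for $|u|<\rho$. Since $\rho>1/2$, we may apply \eqref{eq:FS} with $z=2u$. The term $j=10$ dominates, and
\[
[u^mw^{10}]\,G(u,0,w)\sim D_{10}(1/2)\cdot10\cdot\frac{2^m(\log m)^9}{m}
=\frac{2^m(\log m)^9}{2^{11}\cdot9!\cdot m}.
\]
Taking $m=g-1$ in Theorem~\ref{thm:formula} proves the first part of Theorem~\ref{thm:asymp}.

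\subsection{Many marked points}
Fix $g$, and write
\[
[u^{g-1}]\,G=(1+x)^{1-w}\sum_bQ_b(x)\,w^b.
\]
Each $Q_b$ is a polynomial, because $x$ occurs in $f_\ell$ only through $xu^{\ell-1}$. If $g=1$, then $Q_0=1$. If $g\geq2$, then
\[
Q_1=[u^{g-1}]\,(1-u)\Big(u-\sum_{\ell\geq2}\frac{\mu(\ell)}\ell\log f_\ell\Big).
\]
Only $f_2=1-2u-2ux$ contributes to the coefficient of $x^{g-1}$ here, and that coefficient is $-2^{g-2}/(g-1)$. In either case, $Q_0$ or $Q_1$ is nonzero.

Expand each $Q_b$ in powers of $1+x$. Then
\[
[u^{g-1}w^{10}]\,G=\sum_{b=0}^{10}\frac{(1+x)\,Q_b(x)}{(10-b)!}\Big(\log\frac1{1+x}\Big)^{10-b}
\]
is a polynomial plus a nontrivial finite linear combination of the series in \eqref{eq:FS}, with $z=-x$. Distinct pairs $(e,j)$ give distinct orders of growth, so a single term dominates. The coefficient of $x^n$ is therefore nonzero for all large $n$. This completes the proof of Theorem~\ref{thm:asymp}. \qed

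\end{document}
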